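\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\D{\mathbf{D}}
\def\RS{\widehat{\mathbf{C}}}
\def\Gr{\mathcal{G}}
\def\Nb{\overline{N}}
\def\dist{\operatorname{dist}}

\title[Defects of the Lagrangian Gauss map]{The defect relation and its inverse problem for the Gauss map of improper affine fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a second main theorem on geodesic balls for the Lagrangian Gauss map of a weakly complete improper affine front, with no assumption on curvature, growth or topology. It implies that the Nevanlinna defects have sum at most three, and a refinement of this bound is an equality for every complete front. Conversely, every assignment of defects with sum at most three is realized. The same results hold for flat fronts in hyperbolic three-space and, with four in place of three, for complete minimal surfaces in Euclidean three-space.
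\end{abstract}

\maketitle

\section*{Introduction}

Improper affine fronts are improper affine spheres in $\R^3$ with admissible singularities. They were introduced by Mart\'inez \cite{Ma}, who represented them by holomorphic curves in $\C^2$ and attached to each a meromorphic function $\nu$, the Lagrangian Gauss map. Kawakami and Nakajo \cite{KN} proved two theorems on a nonconstant $\nu$. If the front is complete, of genus $\gamma$ with $k$ ends, and $\nu$ has degree $d$, then the number $D_\nu$ of omitted values and the totally ramified value number $\delta_\nu$ satisfy
\begin{equation}\label{KN}
D_\nu\le\delta_\nu\le 2+\frac{2\gamma-2+k}{d}<3.
\end{equation}
If the front is only weakly complete, then $D_\nu\le3$. This is the counterpart of Fujimoto's four-value theorem for minimal surfaces \cite{Fu3}. Kawakami \cite{Ka} later obtained $\delta_\nu\le 3$, as the case $m=1$ of a theorem on complete metrics $(1+|g|^2)^m|\omega|^2$.

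These results are modelled on Nevanlinna's defect relation, but the relation itself has been available for general Gauss maps only through substitutes. Fujimoto defined defects by the existence of global auxiliary functions. His $H$-defects have sum at most $m+2$ \cite{Fu4}. For his larger non-integrated defects the known bound is $2m+2$ \cite{Fu1,Fu2}; see \cite[Section 3]{DLX} for a recent account of both. Nevanlinna functions on geodesic balls of nonpositively curved spaces have been studied by Atsuji \cite{At} and Dong \cite{Do1,Do2}, and other prescribed exhaustions are treated in \cite{PB}. The error terms of Atsuji and Dong involve a lower bound for the curvature on the ball. For a Gauss map such a term cannot be neglected, because the characteristic function is itself an integral of the curvature.

In this paper we remove that term and determine exactly which defects a Lagrangian Gauss map can have. Section 1 fixes the notation. In Section 2 we prove a second main theorem on every complete open surface of nonpositive curvature (Theorem \ref{SMT}). For weakly complete improper affine fronts it gives
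\[
D_\nu\le\delta_\nu\le\sum_{a}\Theta(a,\nu)\le 3-\limsup_{r\to\infty}\frac{\log r}{T(r)},
\]
where $\Theta$ is the truncated Nevanlinna defect (Theorem \ref{main}). This contains both theorems of \cite{KN}: for complete fronts the last inequality is an equality, and its right side is the bound in \eqref{KN} (Proposition \ref{complete}). The second main theorem also lowers the bound for non-integrated defects from $2m+2$ to the optimal $m+2$ (Remark \ref{Fuj}). In Section 3 we show that every function from the sphere to $[0,1]$ with sum at most three is the defect function of a weakly complete front (Theorem \ref{inverse}). This is an analogue of Drasin's theorem \cite{Dr} on the plane. Section 4 treats flat fronts and minimal surfaces.

We do not determine the supremum of $\delta_\nu$ over complete fronts. Example \ref{ex} shows that it is at least $13/6$, although such fronts have $D_\nu\le2$.

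\section{Preliminaries}

All Riemann surfaces are connected, and $\RS=\C\cup\{\infty\}$. The following representation may be taken as the definition of an improper affine front.

\begin{fact}[\cite{Ma}]\label{rep}
Let $(F,G)\colon\Sigma\to\C^2$ be a holomorphic immersion with $\Re\int_cF\,dG=0$ for every loop $c$. Then
\[
\psi=\Bigl(G+\bar F,\ \frac{|G|^2-|F|^2}{2}+\Re\int(G\,dF-F\,dG)\Bigr)\colon\Sigma\to\C\times\R
\]
is an improper affine front, and every improper affine front arises in this way.
\end{fact}

The \emph{Lagrangian Gauss map} is $\nu=dF/dG$. The front is \emph{weakly complete} if the metric
\[
d\tau^2=2(|dF|^2+|dG|^2)=2(1+|\nu|^2)|dG|^2
\]
is complete. We put $\delta_\nu=\sum_a(1-1/e_a)$, where $e_a$ is the least multiplicity of an $a$-point of $\nu$, and $e_a=\infty$ if $a$ is omitted. Completeness will be used only in the following form.

\begin{fact}[\cite{Ma,UY}; see {\cite[Section 1]{KN}}]\label{cpl}
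A front is complete if and only if it is weakly complete, its singular set $\{|\nu|=1\}$ is compact, and $\Sigma=\overline\Sigma_\gamma\setminus\{p_1,\dots,p_k\}$ for a closed Riemann surface $\overline\Sigma_\gamma$ of genus $\gamma$. In this case $F$ and $G$ are meromorphic on $\overline\Sigma_\gamma$.
\end{fact}

We now set up the Nevanlinna functions. Let $\Sigma$ be an open Riemann surface with a smooth complete conformal metric $ds^2$ of curvature $K\le0$. Let $g$ be a nonconstant meromorphic function on $\Sigma$. Since $\Sigma$ is open, we can write $g=f_1/f_0$ with holomorphic functions having no common zero, and $ds=e^u|\theta|$ with a nowhere vanishing holomorphic one-form $\theta$. Put
\[
\|f\|^2=|f_0|^2+|f_1|^2,\quad f_a=\frac{f_1-af_0}{\sqrt{1+|a|^2}},\quad f_\infty=f_0,\quad W=\frac{f_0\,df_1-f_1\,df_0}{\theta}.
\]
If $|a,b|$ denotes half the chordal distance, then $|g,a|=|f_a|/\|f\|\le1$. The spherical derivative with respect to $ds$ is
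\[
g^\sharp=\frac{|dg|}{(1+|g|^2)\,ds}=\frac{|W|}{\|f\|^2e^u}.
\]
We write $dd^cv=(2\pi)^{-1}\Delta v\,dx\,dy$, so that $[h]=dd^c\log|h|$ is the zero divisor of a holomorphic function $h$. The measures
\[
\sigma=dd^c\log\|f\|,\qquad \kappa=dd^cu=-\frac{K\,dA}{2\pi}
\]
are nonnegative, and $\sigma$ is the pull-back by $g$ of the spherical area of total mass one.

Fix a base point $o$ with $g^\sharp(o)\ne0$. Let $B_r$ be the open geodesic ball of radius $r$ about $o$; it is a relatively compact domain. Let $\Gr_r$ be its Green function, with singularity $-\log|z|$, and let $\mu_{r,x}$ be its harmonic measure at $x$. Put $\mu_r=\mu_{r,o}$ and, for a measure $\lambda\ge0$,
\[
P_r\lambda(x)=\int_{B_r}\Gr_r(x,p)\,d\lambda(p).
\]
If $v=c\log\dist(o,\cdot)+v_0$ with $v_0$ continuous at $o$, then $v(o)$ will mean $v_0(o)$. This convention takes care of the value $a=g(o)$.

\begin{definition}
We set
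\[
T(r)=P_r\sigma(o),\quad T_\kappa(r)=P_r\kappa(o),\quad N(r,a)=P_r[f_a](o),\quad N_1(r)=P_r[W](o),
\]
and define $\Nb(r,a)$ like $N(r,a)$ but without multiplicities. These functions are nondecreasing in $r$. The \emph{defect} and the \emph{truncated defect} of $a$ are
\[
\delta(a,g)=1-\limsup_{r\to\infty}\frac{N(r,a)}{T(r)},\qquad
\Theta(a,g)=1-\limsup_{r\to\infty}\frac{\Nb(r,a)}{T(r)}.
\]
For a weakly complete front we always take $g=\nu$ and $ds^2=d\tau^2$.
\end{definition}

We use the following form of the Riesz decomposition and the Poisson--Jensen formula. It needs no regularity of $\partial B_r$.

\begin{fact}[see \cite{CC,Ra}]\label{PJ}
Let $v\not\equiv-\infty$ be subharmonic on a domain containing $\overline{B_r}$. Then $v+P_r(dd^cv)$ is the least harmonic majorant of $v$ on $B_r$. Its value at $x$ is at most $\int v\,d\mu_{r,x}$, with equality if $v$ is finite and continuous near $\partial B_r$.
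\end{fact}

In particular,
\begin{equation}\label{Jensen}
\int\log\|f\|\,d\mu_r=T(r)+O(1),\qquad \int u\,d\mu_r=T_\kappa(r)+O(1).
\end{equation}

\begin{lemma}\label{compare}
Let $\lambda$ be an effective divisor, let $v\not\equiv-\infty$ be subharmonic on $\Sigma$ with $dd^cv\ge\lambda$, and let $\eta\ge0$. Then, for $r\ge1$,
\[
P_r\lambda(o)\le\eta T(r)+\max_{\partial B_r}\,(v-\eta\log\|f\|)+O(1).
\]
\end{lemma}

\begin{proof}
Write $v=\log|h|+v_1$, where $[h]=\lambda$ and $v_1$ is subharmonic. By Fact \ref{PJ}, $\int v_1\,d\mu_r$ is at least the value at $o$ of the least harmonic majorant of $v_1$ on $B_1$. Hence
$P_r\lambda(o)\le\int\log|h|\,d\mu_r+O(1)\le\int v\,d\mu_r+O(1)$. Now apply \eqref{Jensen}.
\end{proof}

The choice $v=\log|f_a|$, $\eta=1$ gives the first main theorem in the form
\begin{equation}\label{FMT}
\Nb(r,a)\le N(r,a)\le T(r)+O(1).
\end{equation}

\section{A second main theorem for the Lagrangian Gauss map of weakly complete improper affine fronts}

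We say that an inequality holds \emph{for nearly all $r$} if it holds for all $r\ge1$ outside a set $E$ with $\int_Edr/r<\infty$.

\begin{theorem}\label{main}
Let $\psi\colon\Sigma\to\R^3$ be a weakly complete improper affine front with nonconstant Lagrangian Gauss map $\nu$. Then $T(r)\to\infty$, and for distinct $a_1,\dots,a_q\in\RS$ we have
\[
(q-3)T(r)+\log r\le\sum_{j=1}^q\Nb(r,a_j)+3\log T(r)+O(1)
\]
for nearly all $r$. Moreover,
\begin{equation}\label{defect}
D_\nu\le\delta_\nu\le\sum_{a\in\RS}\Theta(a,\nu)\le3-\limsup_{r\to\infty}\frac{\log r}{T(r)}.
\end{equation}
\end{theorem}

We derive this from a statement in which the metric and the function are unrelated.

\begin{theorem}\label{SMT}
Let $ds^2$ be a complete conformal metric of nonpositive curvature on an open Riemann surface, and let $g$ be a nonconstant meromorphic function. Then
\begin{equation}\label{growth}
T(r)+T_\kappa(r)\ge\log r+\log g^\sharp(o).
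\end{equation}
For distinct $a_1,\dots,a_q\in\RS$ and nearly all $r$,
\begin{multline}\label{smt}
(q-2)T(r)-T_\kappa(r)+\log r\\
\le\sum_{j=1}^qN(r,a_j)-N_1(r)+3\log\bigl(T(r)+T_\kappa(r)\bigr)+O(1).
\end{multline}
\end{theorem}

The idea is to estimate the logarithmic derivative at each point of $\partial B_r$ by Green potentials of a slightly larger ball $B_R$. The $\mu_r$-averages of these potentials are exactly the increments of the Nevanlinna functions from $r$ to $R$, so no estimate of the Green function is needed. The pointwise bound combines Osserman's argument with flat metrics \cite{Os} and Nevanlinna's estimate of $h'/h$ in a disk.

\begin{lemma}\label{point}
Let $y\in B_R$, and put
\[
\ell=R-\dist(o,y),\quad s=P_R\kappa(y),\quad t=P_R\sigma(y),\quad n(a)=P_R[f_a](y).
\]
Then
\begin{equation}\label{p1}
\ell\,g^\sharp(y)\le e^{s+t}.
\end{equation}
If $q\ge2$ and $g(y),a_1,\dots,a_q$ are distinct, then
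\begin{equation}\label{p2}
\frac{\ell\,g^\sharp(y)}{\prod_j|g(y),a_j|}\le C\,e^{s+\sum_jn(a_j)}\Bigl(1+t+\sum_j\log\frac1{|g(y),a_j|}\Bigr),
\end{equation}
where $C$ depends only on $a_1,\dots,a_q$.
\end{lemma}

\begin{proof}
Let $\pi\colon\D\to B_R$ be the universal covering by the unit disk, with $\pi(0)=y$. Since $u+P_R\kappa$ is harmonic, the line element $e^{P_R\kappa}ds\ge ds$ lifts to $|d\Psi|$, where $\Psi$ is holomorphic on $\D$, $\Psi'$ has no zeros and $\Psi(0)=0$.

A path from $0$ of $|d\Psi|$-length less than $\ell$ projects to a path from $y$ of length less than $\ell$. The projection converges to a point of $B_R$, so the original path converges in $\D$. Therefore the branch of $\Psi^{-1}$ fixing $0$ continues along every radius of $\{|w|<\ell\}$ and maps this disk into $\D$. The Schwarz lemma gives $|\Psi'(0)|\ge\ell$, that is,
\begin{equation}\label{radius}
\frac{|dz|}{\pi^*ds}\le\frac{e^s}{\ell}\qquad\text{at }z=0.
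\end{equation}

Choose a holomorphic function $H$ on $\D$ such that $\log|H|$ is the lift of the harmonic function $\log\|f\|+P_R\sigma$. Put $b=(f_0\circ\pi,f_1\circ\pi)/H$. Then $\|b\|\le1$ and $\|b(0)\|=e^{-t}$, and Cauchy's estimate gives $\|b'(0)\|\le1$. Since
\[
g^\sharp(y)=\frac{|\det(b,b')|}{\|b\|^2}\cdot\frac{|dz|}{\pi^*ds}\qquad\text{at }z=0,
\]
inequality \eqref{p1} follows from \eqref{radius}.

Next put $\beta_j=f_{a_j}\circ\pi/H$. The least harmonic majorant of $\log|f_{a_j}|$ on $B_R$ does not exceed that of $\log\|f\|$. By Fact \ref{PJ} we can therefore factor $\beta_j=I_je^{h_j}$, with $I_j,h_j$ holomorphic and
\[
|I_j|=\exp(-P_R[f_{a_j}]\circ\pi)\le1,\qquad \Re h_j\le0.
\]
We have $|I_j'(0)|\le1$ and $|h_j'(0)|\le-2\Re h_j(0)\le-2\log|\beta_j(0)|$. As $|\beta_j(0)|=e^{-t}|g(y),a_j|$, this yields
\begin{equation}\label{logder}
\Bigl|\frac{\beta_j'(0)}{\beta_j(0)}\Bigr|\le e^{n(a_j)}+2t+2\log\frac1{|g(y),a_j|}.
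\end{equation}
Number the values so that $a_1$ and $a_2$ are the two nearest to $g(y)$. Then $|g(y),a_j|\ge\frac12\min_{i\ne l}|a_i,a_l|$ for $j\ge3$. The identity $|\beta_1\beta_2'-\beta_2\beta_1'|=|a_1,a_2|\,|\det(b,b')|$ shows that
\[
\frac{g^\sharp(y)}{|g(y),a_1|\,|g(y),a_2|}=\frac1{|a_1,a_2|}\Bigl|\frac{\beta_1'}{\beta_1}-\frac{\beta_2'}{\beta_2}\Bigr|\frac{|dz|}{\pi^*ds}\qquad\text{at }z=0.
\]
Now \eqref{radius} and \eqref{logder} give \eqref{p2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SMT}]
Inequality \eqref{growth} is \eqref{p1} with $y=o$. In proving \eqref{smt} we may add values, by \eqref{FMT}, and so assume $q\ge2$. Put
\[
U(r)=T(r)+T_\kappa(r)+\sum_jN(r,a_j)+c,
\]
where $c$ is chosen so that $U(1)\ge1$. By \eqref{growth} and \eqref{FMT}, $U\to\infty$ and $U$ is comparable to $T+T_\kappa$ for large $r$.

After discarding countably many $r$, we may assume that $W\prod_jf_{a_j}$ has no zero on $\partial B_r$. Then Fact \ref{PJ} and \eqref{Jensen} give
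\begin{align*}
\int\log\frac1{|g,a_j|}\,d\mu_r&=T(r)-N(r,a_j)+O(1)=O(U(r)),\\
\int\log g^\sharp\,d\mu_r&=N_1(r)-2T(r)-T_\kappa(r)+O(1).
\end{align*}
Let $R>r$, and let $\lambda$ be one of $\sigma$, $\kappa$, $[f_{a_j}]$. Applying Fact \ref{PJ} to $v=-P_R\lambda$, we get
\[
\int P_R\lambda\,d\mu_r=P_R\lambda(o)-P_r\lambda(o).
\]
Take logarithms in \eqref{p2} for $y\in\partial B_r$, where $\ell=R-r$, and integrate against $\mu_r$. By the three formulas above and the concavity of the logarithm,
\begin{multline}\label{tworadii}
\log(R-r)+(q-2)T(r)-T_\kappa(r)+N_1(r)-\sum_jN(r,a_j)\\
\le U(R)-U(r)+\log U(R)+O(1),
\end{multline}
where $O(1)$ is independent of $r\ge1$ and $R$.

We finish with Borel's growth argument. Take $R=r\exp(U(r)^{-2})$, so that $R-r\ge r/U(r)^2$. Suppose that $i\le U(r)<i+1$ for an integer $i$, and that $U(R)>U(r)+1$. Then $\log r$ is within $i^{-2}$ of $\log\sup\{x:U(x)<i+1\}$. Since $\sum i^{-2}<\infty$, we have $U(R)\le U(r)+1$ for nearly all $r$. For these $r$, \eqref{tworadii} gives \eqref{smt}.
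\end{proof}

\begin{corollary}\label{mcor}
Let $g$ be a nonconstant meromorphic function and $\omega$ a holomorphic one-form on an open Riemann surface. Suppose that $ds^2=(1+|g|^2)^m|\omega|^2$ is a complete metric, where $m$ is a positive integer. Then
\begin{equation}\label{mgrowth}
(m+1)T(r)\ge\log r-O(1).
\end{equation}
For distinct $a_1,\dots,a_q$ and nearly all $r$,
\begin{equation}\label{msmt}
(q-m-2)T(r)+\log r\le\sum_j\Nb(r,a_j)+3\log T(r)+O(1).
\end{equation}
Moreover $0\le\delta(a,g)\le\Theta(a,g)\le1$ for every $a$, and
\begin{equation}\label{mdefect}
\sum_a\Theta(a,g)\le m+2-\limsup_{r\to\infty}\frac{\log r}{T(r)}.
\end{equation}
\end{corollary}

\begin{proof}
Here $\kappa=m\sigma$, so $T_\kappa=mT$. Also $\sum_jN(r,a_j)-N_1(r)\le\sum_j\Nb(r,a_j)$. Thus \eqref{mgrowth} and \eqref{msmt} follow from Theorem \ref{SMT}, and the bounds on each defect follow from \eqref{FMT}.

Let $r_i\to\infty$ realize the upper limit in \eqref{mdefect}. For large $i$, \eqref{msmt} holds at some $r_i'\in[r_i/2,r_i]$, and $(\log r_i')/T(r_i')\ge(\log r_i-\log2)/T(r_i)$. Divide \eqref{msmt} by $T(r_i')$ and let $i\to\infty$. This bounds every finite partial sum in \eqref{mdefect}.
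\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The surface $\Sigma$ is open because $(F,G)$ is nonconstant. Apply Corollary \ref{mcor} with $m=1$ and $\omega=\sqrt2\,dG$. Since $\Nb(r,a)\le N(r,a)/e_a$, \eqref{FMT} gives $\Theta(a,\nu)\ge1-1/e_a$. This proves the second inequality in \eqref{defect}, and the first holds by definition.
\end{proof}

\begin{remark}\label{Fuj}
Fujimoto's non-integrated defect (or $S$-defect) of $a$ is $1-\inf\eta$. The infimum is over those $\eta\ge0$ for which there is a continuous subharmonic function $v\colon\Sigma\to[-\infty,\infty)$, $v\not\equiv-\infty$, such that $v\le\eta\log\|f\|$ and $dd^cv$ has mass at least one at each $a$-point. For the $H$-defect, $v$ must also be harmonic away from the $a$-points \cite{Fu4}. By Lemma \ref{compare}, both defects are at most $\Theta(a,g)$. Hence \eqref{mdefect} implies the $H$-defect relation and bounds the sum of the non-integrated defects by $m+2$. This is optimal, since $g$ can omit $m+2$ values (see \cite{Ka}).
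\end{remark}

The last term of \eqref{defect} accounts exactly for the difference between the two theorems of \cite{KN}.

\begin{proposition}\label{complete}
Let $\psi$ be a complete improper affine front of genus $\gamma$ with $k$ ends, and let $\nu$ have degree $d\ge1$. Then
\[
\sum_a\Theta(a,\nu)=3-\lim_{r\to\infty}\frac{\log r}{T(r)}=2+\frac{2\gamma-2+k}{d}.
\]
\end{proposition}

\begin{proof}
Let $n_j\ge1$ be the order of the pole of $(F,G)$ at $p_j$, and put $n=\sum n_j$. For generic $a$, the form $dF-a\,dG$ has $d$ zeros and has a pole of order $n_j+1$ at $p_j$. Hence $d=2\gamma-2+k+n$.

Solve $dd^cv=n[o]-\sum n_j[p_j]$ on $\overline\Sigma_\gamma$, where $[p]$ is the unit mass at $p$. In a coordinate $z$ centered at $p_j$, $d\tau$ is comparable to $|z|^{-n_j-1}|dz|$. So $v=\log\dist(o,\cdot)+O(1)$ near the ends. By Fact \ref{PJ},
\[
n\,\Gr_r(o,\cdot)=\log r-v+O(1)
\]
uniformly on $B_r$ as $r\to\infty$. Dominated convergence now gives
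\[
\frac{T(r)}{\log r}\to\frac dn,\qquad \frac{\Nb(r,a)}{\log r}\to\frac{\#\nu^{-1}(a)}n,
\]
where preimages are counted in $\Sigma$. By the Riemann--Hurwitz formula,
\[
\sum_a\Theta(a,\nu)=\sum_a\frac{d-\#\nu^{-1}(a)}d=\frac{2d+2\gamma-2+k}d=3-\frac nd.\qedhere
\]
\end{proof}

The complete examples in \cite{KN} have $\delta_\nu\le2$. This is not a general bound. For the corresponding phenomenon for minimal surfaces, see \cite{KW,Mat}.

\begin{example}\label{ex}
On $\Sigma=\C\setminus\{3z^4+1=0\}$ take
\[
F=\frac{iz(z^8-18z^4-15)}{15(3z^4+1)},\qquad G=z.
\]
At a root $z_0$ of $3z^4+1$, the residue of $F\,dG$ is $-4i/(81z_0^2)$, which is real. So the period condition holds. We have
\[
\nu=\frac{i(z^4-1)^3}{(3z^4+1)^2},\qquad \nu+i=\frac{iz^4(z^4+3)^2}{(3z^4+1)^2}.
\]
Both $F$ and $\nu$ have poles at all five ends, so the front is complete by Fact \ref{cpl}. It has $e_\infty=\infty$, $e_0=3$ and $e_{-i}=2$. These fibers contain all $22$ critical points of $\nu$ on $\RS$, counted with multiplicity. Hence $\delta_\nu=13/6$.
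\end{example}

\section{Weakly complete improper affine fronts with prescribed defects}

The defect relation is the only restriction on the defects.

\begin{theorem}\label{inverse}
For a function $\Delta\colon\RS\to[0,1]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_a\Delta(a)\le3$.
\item[(ii)] There is a weakly complete improper affine front with nonconstant Lagrangian Gauss map $\nu$ such that $\delta(a,\nu)=\Theta(a,\nu)=\Delta(a)$ for all $a\in\RS$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} shows that (ii) implies (i). For the converse, take $m=1$ in the next result and apply Fact \ref{rep} with $dG=\omega/\sqrt2$ and $dF=g\,dG$.

\begin{theorem}\label{minverse}
Let $m$ be a positive integer, and let $\Delta\colon\RS\to[0,1]$ satisfy $\sum_a\Delta(a)\le m+2$. Then there is a simply connected open Riemann surface with a complete metric $(1+|g|^2)^m|\omega|^2$, where $g$ is nonconstant, such that $\delta(a,g)=\Theta(a,g)=\Delta(a)$ for all $a$ and for every choice of the base point $o$.
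\end{theorem}

A power map of degree $n$ omits $m+2$ given values once about $mn$ points are removed, and a complete metric of the above form allows about that many punctures. We join infinitely many such maps and let each value be omitted with the required frequency. As in Drasin's work \cite{Dr}, the pieces are joined quasiconformally.

\begin{proof}
A rotation of the sphere, with the corresponding change of $\omega$, preserves the metric. So we may assume that the countable set $A=\{\Delta>0\}$ lies in $\C^*=\C\setminus\{0\}$.

\emph{Step 1: frequencies.}
Choose disjoint sets $E_0,E_1\subset\C^*\setminus A$ with $m+2$ elements each. For $i=0,1$, let $\Delta_i=\Delta$ off $E_i$ and $\Delta_i=1-(m+2)^{-1}\sum_a\Delta(a)$ on $E_i$. Then $\sum_a\Delta_i(a)=m+2$. Partition $[0,m+2)$ into half-open intervals $I_a$, $a\in A\cup E_i$, of lengths $\Delta_i(a)\le1$, using the same $I_a$ in both partitions when $a\in A$.

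For $k\ge1$, let $i(k)\in\{0,1\}$ be the parity of the integer $j\ge1$ with $j!\le k<(j+1)!$. The set
\[
Z_k=\{a\in A\cup E_{i(k)}: I_a\cap(k\sqrt2+\Z)\ne\emptyset\}
\]
has exactly $m+2$ elements. Put $n_k=k+3$. Put $y_k(a)=3$ if $a\in Z_k$, and $y_k(a)=n_k$ otherwise. Let
\[
d_l=\sum_{k\le l}n_k,\qquad Y_l(a)=\sum_{k\le l}y_k(a),\qquad \mathcal L_i=\{(j+1)!-1:j\equiv i\bmod2\}.
\]
The equidistribution of $k\sqrt2$ modulo one and summation by parts give
\begin{equation}\label{freq}
\begin{aligned}
Y_l(a)/d_l&\to1-\Delta(a)&&(a\in A,\ l\to\infty),\\
Y_l(a)/d_l&\to1-\Delta_i(a)&&(a\in A\cup E_i,\ l\to\infty\text{ in }\mathcal L_i).
\end{aligned}
\end{equation}

\emph{Step 2: the function.}
Let $h_k(z)=M_k(L_k(z)^{n_k})$, where the M\"obius transformations $M_k,L_k$ are chosen so that $M_k(0),M_k(\infty)\in Z_k$ and $h_k(0)=h_k(\infty)=0$. The set $h_k^{-1}(Z_k)\subset\C^*$ consists of the two critical points of $h_k$ and $mn_k$ simple points. Delete three of the simple points and call the remaining set $S_k$. Then $\#S_k=mn_k-1$, and $h_k$ has at most $y_k(a)$ $a$-points outside $S_k$, counted with multiplicity. Choose an annulus $A_k=\{1/c_k<|z|<c_k\}$ containing $S_k$ such that $|h_k|<1/k$ outside $A_k$.

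Let $t_1<t_2<\cdots$ increase rapidly, and put $c_0t_0=0$. Take smooth functions $\chi_k$ with $0\le\chi_k\le1$ and $|z||\nabla\chi_k|\le10$ such that
\begin{align*}
\chi_k&=1\quad\text{on }\{2c_{k-1}t_{k-1}\le|z|\le t_{k+1}/(2c_{k+1})\},\\
\chi_k&=0\quad\text{off }\{c_{k-1}t_{k-1}\le|z|\le t_{k+1}/c_{k+1}\}.
\end{align*}
Set $\Gamma(z)=\sum_k\chi_k(z)h_k(z/t_k)$. On $t_kA_k$ we have $\Gamma(z)=h_k(z/t_k)$. Between $t_kA_k$ and $t_{k+1}A_{k+1}$ we have $|\Gamma|<2/k$, and $|\Gamma|<1$ for $|z|\le t_1/c_1$.

The map $\Gamma$ is meromorphic except on the annuli $c_k\le|z|/t_k\le2c_k$ and $1/(2c_{k+1})\le|z|/t_{k+1}\le1/c_{k+1}$. On these, after rescaling, it tends in $C^1$ to $h_k$ and $h_{k+1}$ respectively as $t_{k+1}/t_k\to\infty$, and the limits have no critical points there. So $\Gamma$ is $2$-quasiregular if the ratios $t_{k+1}/t_k$ are large enough.

Let $\mathcal Q$ be the family of $2$-quasiconformal homeomorphisms of $\RS$ fixing $0,1,\infty$; it is compact \cite{Ah}. By the measurable Riemann mapping theorem, $\Gamma=g\circ\phi$ with $\phi\in\mathcal Q$ and $g$ meromorphic on $\C$. Put
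\[
r_k=|\phi(t_k)|,\qquad V_k=\phi(t_kA_k),\qquad S=\bigcup_k\phi(t_kS_k).
\]
Since $|g|<2$ off $\bigcup V_k$, all poles and $2$-points of $g$ lie in $\bigcup V_k$. There are $n_k$ of each in $V_k$.

The maps $\phi(t_kz)/\phi(t_k)$ belong to $\mathcal Q$. Hence there are constants $C_k>1$, independent of the sequence $(t_j)$, with two properties: $V_k\subset\{r_k/C_k\le|z|\le C_kr_k\}$, and the poles in $V_k$ are at distance at least $r_k/C_k$ from the $2$-points in $V_k$. Compactness also bounds $r_k$ above and below by functions of $t_k$ alone that tend to infinity with $t_k$. Choosing the $t_k$ successively, we can thus arrange that
\begin{equation}\label{lacunary}
\log r_k\ge k\Bigl(d_k\log r_{k-1}+\sum_{j\le k}n_j\log(4C_j)\Bigr),\qquad r_0:=e.
\end{equation}
In particular $4C_k\le r_k^{1/4}$ and $r_k\ge r_{k-1}^4$. So the $r_k/(2C_k)$-neighborhoods of the sets $V_k$ lie in the disjoint annuli $r_k^{3/4}<|z|<r_k^{5/4}$, which miss all the circles $|z|=\sqrt{r_j}$.

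\emph{Step 3: the metric.}
Let $X\subset\bigcup V_k$ have $x_k\le mn_k$ points in $V_k$, counted with multiplicity, and put $\Pi_X(z)=\prod_{w\in X}(1-z/w)$. We claim that
\begin{equation}\label{product}
\log|\Pi_X(z)|\le\sum_kx_k\log^+\frac{|z|}{r_k}+o(\log|z|)\qquad(z\to\infty),
\end{equation}
with equality for those $z$ that satisfy
\begin{equation}\label{far}
\dist(z,X\cap V_k)\ge r_k/(2C_k)\quad\text{for all }k.
\end{equation}
Indeed, for $w\in X\cap V_k$ consider $\log|1-z/w|-\log^+(|z|/r_k)$. This difference is at most $\log(2C_k)$, and under \eqref{far} it is at least $-\log(4C_k^3)$. By \eqref{lacunary}, these bounds add up to $o(\log|z|)$ over all $k$ with $\sqrt{r_k}<|z|$. For the other $k$ the difference has modulus at most $r_k^{-1/4}$, and $\sum n_kr_k^{-1/4}<\infty$. This proves the claim.

Let $\Pi_\infty$ and $\Pi_2$ be the products over the poles and the $2$-points of $g$. The entire function $(g-2)\Pi_\infty/\Pi_2$ has modulus at most $|z|^{o(1)}$ on the circles $|z|=\sqrt{r_j}$. So it is constant, equal to its value $-2$ at the origin. Thus $g=f_1/f_0$ with $f_0=\Pi_\infty$ and $f_1=2(\Pi_\infty-\Pi_2)$. Every $z$ satisfies \eqref{far} for at least one of the two products, and hence
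\begin{equation}\label{norm}
\log\|f(z)\|=\sum_kn_k\log^+\frac{|z|}{r_k}+o(\log|z|).
\end{equation}
In particular $\log\|f(z)\|/\log|z|\to\infty$.

Since $\#S_k=mn_k-1$, \eqref{product} and \eqref{norm} give $|\Pi_S|\le C\|f\|^m$ on $\C$. Put $\omega=f_0^m\,dz/\Pi_S$. The line element
\[
ds=(1+|g|^2)^{m/2}|\omega|=\frac{\|f\|^m}{|\Pi_S|}|dz|\ge\frac{|dz|}C
\]
has a simple pole at each point of $S$, so it is complete on $\C\setminus S$. Let $\Sigma$ be the universal covering of $\C\setminus S$, lift everything to $\Sigma$, and fix a base point. Then $|z|=O(r)$ on $\overline{B_r}$.

\emph{Step 4: the defects.}
Let $a\in A\cup E_i$, $\varepsilon>0$ and $\eta=1-\Delta_i(a)+\varepsilon$. All but finitely many $a$-points of $g$ in $\C$ lie in $\bigcup V_k$. So the $a$-points in $\C\setminus S$ form the zero divisor of an entire function $Q_a$ which is a polynomial times a product $\Pi_X$ with $x_k\le y_k(a)$. By \eqref{product} and \eqref{norm},
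\[
\log|Q_a(z)|\le(\eta+\varepsilon)\log\|f(z)\|+\xi(|z|)+O(1)\quad\text{on }\C,
\]
where $\xi(x)=\sum_k(y_k(a)-\eta n_k)\log^+(x/r_k)$. Lemma \ref{compare} with $v=\log|Q_a|$ gives
\begin{equation}\label{count}
N(r,a)\le(1-\Delta_i(a)+2\varepsilon)T(r)+\max_{\partial B_r}\xi(|z|)+O(1).
\end{equation}
As a function of $\log x$, $\xi$ has slope $Y_l(a)-\eta d_l$ for $r_l\le x\le r_{l+1}$.

If $a\in A$, these slopes are eventually negative by \eqref{freq}, so $\xi$ is bounded above. Then \eqref{count} gives $\delta(a,g)\ge\Delta(a)$. This inequality is trivial for $a\notin A$.

For any $a\in A\cup E_i$, the slope is negative when $l\in\mathcal L_i$ is large. For such $l$ and $x\le r_{l+1}$, \eqref{lacunary} gives $\xi(x)\le d_l\log r_l\le l^{-1}\log r_{l+1}$. Put
\[
J_i=\bigcup_{l\in\mathcal L_i}\bigl[\sqrt{r_{l+1}},\,2\sqrt{r_{l+1}}\bigr].
\]
If $r$ lies in the interval with large index $l$, then $|z|\le r_{l+1}$ on $\overline{B_r}$. Also $l^{-1}\log r_{l+1}=o(T(r))$ by \eqref{mgrowth}. Since $\varepsilon$ is arbitrary, \eqref{count} gives
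\begin{equation}\label{subseq}
N(r,a)\le(1-\Delta_i(a)+o(1))T(r)\qquad(r\to\infty\text{ in }J_i).
\end{equation}

Finally, let $b\in\RS$. Choose $i$ with $b\notin E_i$, and a finite set $Z\subset(A\cup E_i)\setminus\{b\}$. As $\int_{J_i}dr/r=\infty$, inequality \eqref{msmt} for the values $Z\cup\{b\}$ holds for arbitrarily large $r\in J_i$. Together with \eqref{subseq} it yields
\[
\Theta(b,g)\le m+2-\sum_{a\in Z}\Delta_i(a).
\]
As $Z$ increases, the right side tends to $\Delta_i(b)=\Delta(b)$. Therefore $\Delta(b)\le\delta(b,g)\le\Theta(b,g)\le\Delta(b)$.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{inverse} describe all possible functions $\delta(\cdot,\nu)$ and all possible functions $\Theta(\cdot,\nu)$. Drasin's theorem also prescribes a ramification index together with the defect. We do not prove the corresponding joint statement.
\end{remark}

\section{Defects for flat fronts in hyperbolic three-space and for minimal surfaces}

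A flat front in $\mathbf H^3$ is given on the universal covering surface by $\mathcal E\mathcal E^*$, where $\mathcal E$ is a holomorphic immersion into $SL(2,\C)$ with
\[
\mathcal E^{-1}d\mathcal E=\begin{pmatrix}0&\vartheta\\ \omega&0\end{pmatrix}.
\]
Conversely, two holomorphic one-forms $\omega,\vartheta$ without common zeros on a simply connected surface determine a flat front \cite{GMM,KUY}. The ratio of canonical forms is $\rho=\vartheta/\omega$. Weak completeness means that $(1+|\rho|^2)|\omega|^2$ is complete. We form the Nevanlinna functions of $\rho$ with this metric on the universal covering surface. Corollary \ref{mcor} and Theorem \ref{minverse} with $m=1$ give the following extension of \cite[Theorem 4.5]{KN}.

\begin{theorem}
If the ratio $\rho$ of a weakly complete flat front in $\mathbf H^3$ is nonconstant, then it satisfies \eqref{msmt} with $m=1$, and $\sum_a\Theta(a,\rho)\le3$. Conversely, every function $\RS\to[0,1]$ with sum at most three equals both $\delta(\cdot,\rho)$ and $\Theta(\cdot,\rho)$ for some such front.
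\end{theorem}

An oriented minimal surface in $\R^3$ with Gauss map $g$ has induced metric $(1+|g|^2)^2|\omega|^2$. On a simply connected surface, every such metric comes from a minimal immersion with Gauss map $g$ by the Weierstrass representation \cite{Os}. The case $m=2$ therefore gives the defect relation behind Fujimoto's theorem \cite{Fu3}, together with its converse.

\begin{theorem}
The Gauss map $g$ of a complete nonflat oriented minimal surface in $\R^3$ satisfies \eqref{msmt} with $m=2$, and $\sum_a\Theta(a,g)\le4$. Conversely, every function $\RS\to[0,1]$ with sum at most four equals both $\delta(\cdot,g)$ and $\Theta(\cdot,g)$ for some such surface.
\end{theorem}

\begin{thebibliography}{GMM}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem[At]{At} A. Atsuji, Nevanlinna-type theorems for meromorphic functions on non-positively curved K\"ahler manifolds, Forum Math. 30 (2018), 171--189.

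\bibitem[CC]{CC} C. Constantinescu and A. Cornea, \emph{Ideale R\"ander Riemannscher Fl\"achen}, Springer, 1963.

\bibitem[Do1]{Do1} X. Dong, H. Cartan's theory for Riemann surfaces, arXiv:2010.06965.

\bibitem[Do2]{Do2} X. Dong, Holomorphic curves whose domains are Riemann surfaces, arXiv:2101.11403.

\bibitem[DLX]{DLX} X. Dong, Y. Lv and Z. Xuan, Truncated $H$-defects for Gauss--Pl\"ucker maps of complete pluriharmonic immersions in $\R^n$, arXiv:2612.37115.

\bibitem[Dr]{Dr} D. Drasin, The inverse problem of the Nevanlinna theory, Acta Math. 138 (1977), 83--151.

\bibitem[Fu1]{Fu1} H. Fujimoto, Value distribution of the Gauss maps of complete minimal surfaces in $\R^m$, J. Math. Soc. Japan 35 (1983), 663--681.

\bibitem[Fu2]{Fu2} H. Fujimoto, Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $P^{N_1}(\C)\times\dots\times P^{N_k}(\C)$, Japan. J. Math. 11 (1985), 233--264.

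\bibitem[Fu3]{Fu3} H. Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, J. Math. Soc. Japan 40 (1988), 235--247.

\bibitem[Fu4]{Fu4} H. Fujimoto, Modified defect relations for the Gauss map of minimal surfaces, I, J. Differential Geom. 29 (1989), 245--262; II, ibid. 31 (1990), 365--385; III, Nagoya Math. J. 124 (1991), 13--40.

\bibitem[GMM]{GMM} J. A. G\'alvez, A. Mart\'inez and F. Mil\'an, Flat surfaces in the hyperbolic 3-space, Math. Ann. 316 (2000), 419--435.

\bibitem[Ka]{Ka} Y. Kawakami, Function-theoretic properties for the Gauss maps of various classes of surfaces, Canad. J. Math. 67 (2015), 1411--1434.

\bibitem[KN]{KN} Y. Kawakami and D. Nakajo, Value distribution of the Gauss map of improper affine spheres, J. Math. Soc. Japan 64 (2012), 799--821; arXiv:1004.1484.

\bibitem[KW]{KW} Y. Kawakami and M. Watanabe, The Gauss images of complete minimal surfaces of genus zero of finite total curvature, arXiv:2309.06846.

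\bibitem[KUY]{KUY} M. Kokubu, M. Umehara and K. Yamada, Flat fronts in hyperbolic 3-space, Pacific J. Math. 216 (2004), 149--175.

\bibitem[Ma]{Ma} A. Mart\'inez, Improper affine maps, Math. Z. 249 (2005), 755--766.

\bibitem[Mat]{Mat} J. Matsumoto, Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$, arXiv:2602.07551.

\bibitem[Os]{Os} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem[PB]{PB} \emph{Nevanlinna theory for prescribed balls on complex manifolds}, preprint, arXiv:2612.13081.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem[UY]{UY} M. Umehara and K. Yamada, Applications of a completeness lemma in minimal surface theory to various classes of surfaces, Bull. London Math. Soc. 43 (2011), 191--199.

\end{thebibliography}

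\end{document}
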